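# Nontrivial elements of Sha in almost all quadratic twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logan and van Luijk found a curve of genus two with an infinite set of quadratic twists, of density zero, whose Jacobians have nontrivial Tate–Shafarevich group. We show that the same conclusion holds for all but $O(H/\sqrt{\log\log H})$ of the twists of this curve of size at most $H$, and that exceptions do occur. We also determine the exact distribution of the $2$-torsion of the Tate–Shafarevich group. Both results are unconditional and extend to a family of hyperelliptic curves in every even genus.

## 1 Introduction

A $2$-descent on the Jacobian $J$ of a curve over $\mathbb Q$ bounds the rank of $J(\mathbb Q)$ by means of the sequence
$$0\to J(\mathbb Q)/2J(\mathbb Q)\to \operatorname{Sel}^{(2)}(J)\to \text{Ш}(J)[2]\to0 .$$
The bound is sharp exactly when $\text{Ш}(J)[2]=0$, so one would like to know how often this happens in a family. Logan and van Luijk [LvL] used a Brauer–Manin obstruction on a K3 surface to prove that $\text{Ш}[2]\neq0$ for the Jacobian of
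$$y^2=-6n(x^2+1)(x^2-2x-1)(x^2+x-1)$$
whenever each prime factor of $n$ is $5$ or splits completely in a certain field of degree $32$. The number of such squarefree $n\le H$ has order $H/(\log H)^{31/32}$. Their curve is the case $g=2$, $(a_1,a_2)=(-2,1)$ of our main theorem.

Let $g\ge2$ be even. Choose $a_1,\dots,a_g\in\mathbb Q$ such that $-1,\ a_1^2+4,\dots,a_g^2+4$ are independent in $\mathbb Q^*/\mathbb Q^{*2}$. Let $J_n$ be the Jacobian of
$$C_n:\ y^2=nf(x),\qquad f(x)=(x^2+1)\prod_{k=1}^g(x^2+a_kx-1).$$
The automorphism $(x,y)\mapsto(-1/x,\ y/x^{g+1})$ makes $\mathbb Z[i]$ act on $J_n$. Write $\operatorname{Alt}(j\mid r)$ for the probability that a uniformly random alternating $r\times r$ matrix over $\mathbb F_2$ has corank $j$, and put
$$\alpha=\prod_{j\text{ odd}}(1-2^{-j})=0.4194\ldots$$

**Theorem 1.0.1.** *Let $n$ range over the squarefree integers, ordered by absolute value.*

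*(a) The number of $n$ with $|n|\le H$ and $\text{Ш}(J_n)[2]=0$ is $O(H/\sqrt{\log\log H})$.*

*(b) For $r\ge1$ and $0\le r'\le r$, the set of $n$ with*
$$\text{Ш}(J_n)[2]\cong(\mathbb Z[i]/(1+i))^{r-r'}\oplus(\mathbb Z[i]/2)^{r'}$$
*has density*
$$\frac{\alpha}{\prod_{j=1}^{r-1}(2^j-1)}\cdot\frac{\operatorname{Alt}(r'\mid r-1)+\operatorname{Alt}(r'\mid r)}2 .$$

*(c) For a set of $n$ of density one, $\operatorname{Pic}^1_{C_n}$ is an element of order $2$ of $\text{Ш}(J_n)$.*

Thus $\text{Ш}(J_n)[2]$ has dimension $0,1,2,3,4$ with densities $0,\ \alpha/2,\ 3\alpha/4,\ 7\alpha/12,\ 13\alpha/32$. One cannot remove the exceptional set in (a), since the curve of [LvL] has $\text{Ш}(J_1)[2]=0$.

Other sparse families of twists with nontrivial Ш appear in [Co] and [CV], and twists with arbitrarily large $\text{Ш}[2]$ in [Fl] and [KY]. Positive proportions of twists with elements of odd order are obtained in [BKLS] and [BFS]. For our curves the parity criterion of Poonen and Stoll [PS] accounts for half of all twists; compare [Mo], Theorem 10.27.

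Smith [Sm] determines the distribution of Selmer groups in many twist families. His Theorem 2.14 in part II excludes extra automorphisms and Selmer elements common to all twists, and our family has both. His work also gives density one when Tamagawa ratios force the Selmer groups to grow, which does not happen here. Bartel and Morgan [BM] find $2$-Selmer distributions in the presence of extra endomorphisms, provided that $2$ is inert and all $2$-torsion is rational.

Our method exploits the ramification of $2$ in $\mathbb Z[i]$. As in [Sm], we compare the twists obtained by exchanging some prime factors of $n$ for others. For suitable primes, a reciprocity law modulo $(1+i)^3$ shows that the exceptional twists are zeros of a $2$-adic polynomial. Modulo $1+i$ this polynomial is quadratic, with Jacobi symbols as its leading coefficients. An inequality of Littlewood–Offord type then shows that it has few zeros.

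Section 2 contains these algebraic statements. In Section 3 we apply them to a random twist, prove the main theorem, and return to the curve of [LvL].

## 2 The algebra of the descent

In this section we describe the descent by $1+i$ and study how it varies over a finite set of twists.

**Convention. Throughout, $f$ is fixed, implied constants may depend on $f$, the integer $n$ is squarefree, and all cochains are continuous.**

### 2.1 The Jacobian

Put $\mathcal O=\mathbb Z_2[i]$ and $\pi=1+i$. For $d\in\mathbb Q^*$ let $\chi_d:G_{\mathbb Q}\to\mathbb F_2$ be the character of $\mathbb Q(\sqrt d)$. Set $\varepsilon_0=\chi_{-1}$ and $\varepsilon_k=\chi_{a_k^2+4}$.

The $2$-adic Tate module $T$ of $J_1$ is free of rank $g$ over $\mathcal O$. The Tate module $T_n$ of $J_n$ is $T$ with its Galois action multiplied by $(-1)^{\chi_n}$. If $e$ is the Weil pairing, then $h(x,y)=e(x,y)+i\,e(x,iy)$ is an equivariant pairing $T_n\times T_n\to\mathcal O(1)$, linear in $x$ and conjugate-linear in $y$. It induces a pairing $\langle\ ,\ \rangle$ on $M=T/\pi T$.

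Multiplication by $\pi$ on $T/2T=J_n[2]$ identifies $M$ with $J_n[\pi]$. Let $P_0,\dots,P_g$ be the $2$-torsion points given by the quadratic factors of $f$, in the order written.

**Lemma 2.1.1.** *The points $P_1,\dots,P_g$ form an orthonormal basis of $M$ with sum $P_0$. Each $\sigma\in G_{\mathbb Q}$ acts on $T_n$ as $1+\pi A(\sigma)$ modulo $\pi^2$, where*
$$A(\sigma)\mu=\sum_{k=0}^g\varepsilon_k(\sigma)\langle\mu,P_k\rangle P_k\qquad(\mu\in M).$$

**Proof.** View $J_n[2]$ as the group of even sets of roots of $f$ modulo complements. The Weil pairing is then the parity of the intersection. The automorphism $i$ fixes the roots of $x^2+1$ and swaps the roots of every other factor.

For $k\geq1$ let $x_k$ consist of one root of $x^2+1$ and one root of $x^2+a_kx-1$. Then $\pi x_k=P_k$, the value $\langle P_k,P_l\rangle=e(x_k,P_l)$ is $1$ exactly when $k=l$, and $(\sigma-1)x_k=\varepsilon_0(\sigma)P_0+\varepsilon_k(\sigma)P_k$. $\square$

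We write $\nu(\mu)=\langle\mu,\mu\rangle=\langle\mu,P_0\rangle$. Since $g$ is even, $\nu(P_0)=0$.

Put $c=\varepsilon_0P_0\in\operatorname{Hom}(G_{\mathbb Q},M)$. The obstruction to lifting $c$ to $T/2T$ is $\sum_{k\ge1}(\varepsilon_k\cup\varepsilon_0)P_k$. It vanishes because $a_k^2+4$ is a sum of two squares. Fix a cocycle $\delta:G_{\mathbb Q}\to T/2T$ lifting $c$.

Let $\Sigma_0$ consist of $2$, $\infty$, the primes of bad reduction of $f$, and the primes at which $\delta$ ramifies. Fix a Galois number field $\Omega$, unramified outside $\Sigma_0$, through which $\delta$ factors and which contains $\mathbb Q(J_1[4])$, $\sqrt{-1}$, and $\sqrt p$ for all primes $p\in\Sigma_0$.

For $\ell\notin\Sigma_0$, let $F_\ell$ and $\tau_\ell$ be a Frobenius element and a generator of tame inertia in a decomposition group $G_\ell$. Put $A_\ell=A(F_\ell)$ and $K_\ell=\ker A_\ell$, so that $K_\ell^\perp=\operatorname{im}A_\ell$. The *type* of $\ell$ is $(\varepsilon_0(F_\ell),\dots,\varepsilon_g(F_\ell))$. We name three types.

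| Name | Type | Property |
|---|---|---|
| I | $(0,1,1,\dots,1)$ | $A_\ell=1$ |
| II | $(0,0,1,\dots,1)$ | $K_\ell=\mathbb F_2P_1$ |
| III | $(1,0,1,\dots,1)$ | $A_\ell$ is invertible and $A_\ell P_1=P_0$ |

For a place $v$, let $Z_v(n)$ be the module of cocycles $G_v\to T_n$ whose class lies in the Kummer image of $\varprojlim J_n(\mathbb Q_v)/2^k$. This module is finitely generated, and it is isotropic for the cup product defined by $h$. It is saturated in the module of all cochains, because the cokernel of the Kummer map embeds in a Tate module.

Let $\mathcal L_v(n)\subset\operatorname{Hom}(G_v,M)$ be the reduction of $Z_v(n)$. By local duality it is its own annihilator under the symmetric pairing $(y,y')_v=\operatorname{inv}_v(y\cup y')\in\mathbb F_2$. For $\ell\equiv1\pmod4$ we have
$$(y,y')_\ell=\langle y(\tau_\ell),y'(F_\ell)\rangle+\langle y(F_\ell),y'(\tau_\ell)\rangle.\tag{1}$$

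**Definition 2.1.2.** A *Selmer cocycle* for $n$ is a cocycle $G_{\mathbb Q}\to T_n$ that restricts into every $Z_v(n)$. The group $\operatorname{Sel}(n)$ consists of the homomorphisms $G_{\mathbb Q}\to M$ that restrict into every $\mathcal L_v(n)$. The group $S(n)$ consists of the pairs $(b,\eta)\in\mathbb F_2\times\operatorname{Hom}(G_{\mathbb Q},M)$ for which $b\delta+\pi\eta$ is, at every $v$, the reduction modulo $2$ of an element of $Z_v(n)$.

Thus $\operatorname{Sel}(n)$ is the Selmer group of the isogeny $\pi$. By saturation it is the subgroup of $S(n)$ on which $b=0$.

**Lemma 2.1.3.** *The space $U$ spanned by $\varepsilon_0P_0,\dots,\varepsilon_gP_g$ lies in $\operatorname{Sel}(n)$. It equals $U_0\oplus\mathbb F_2c$, where $U_0=\{A(\cdot)\mu:\mu\in M\}$ is the image of the torsion of $J_n(\mathbb Q)$. The image of $c$ in $\text{Ш}(J_n)$ is the class of $\operatorname{Pic}^1_{C_n}$.*

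**Proof.** Some $A(\sigma)$ is invertible, so $J_n(\mathbb Q)[2^\infty]=J_n[\pi]$. The Kummer image of this group is $U_0$, which has basis $\varepsilon_0P_0+\varepsilon_kP_k$ for $1\le k\le g$.

The point $(\sqrt{-1},0)$ shows that $c$ represents $\operatorname{Pic}^1$. As $g$ is even, this torsor is isomorphic to $\operatorname{Pic}^{g-1}$, which has points over every completion ([Li]; see also [PS]). $\square$

**Lemma 2.1.4.** *Let $\ell\notin\Sigma_0$, and write $F=F_\ell$ and $\tau=\tau_\ell$. Every $x\in Z_\ell(n)$ satisfies*
$$(F-1)x(\tau)=(\tau-1)x(F).\tag{2}$$
*If $\ell\nmid n$, the conditions at $\ell$ in Definition 2.1.2 say that the cocycle is unramified. Suppose that $\ell\mid n$, and choose $F$ with $\chi_n(F)=0$. Then*
$$\mathcal L_\ell(n)=\{y:\ y(\tau)\in K_\ell,\ \ y(F)\equiv\beta_\ell(y(\tau))\bmod K_\ell^\perp\}$$
*for a linear map $\beta_\ell:K_\ell\to M/K_\ell^\perp$. This map, and the condition that $S(n)$ imposes on $(b,\eta(\tau),\eta(F))$, depend only on the Frobenius class of $\ell$ in $\Omega$. If $A_\ell$ is invertible, the latter condition is $A_\ell\eta(\tau)=b\,c(F)$.*

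**Proof.** The case $\ell\nmid n$ is standard. If $\ell\mid n$, then $\tau$ acts as $-1$. Hence $H^1(G_\ell,T_n)$ is finite and $Z_\ell(n)$ contains every cocycle. By the tame relation $F\tau F^{-1}=\tau^\ell$, cocycles correspond to the pairs $(x(\tau),x(F))$ satisfying (2).

Write $F=1+\pi\tilde A$. Then (2) reads $\tilde Ax(\tau)=i\pi x(F)$. This gives the description of $\mathcal L_\ell(n)$, with $\beta_\ell(\mu)=\tilde A\tilde\mu/\pi$ for any lift $\tilde\mu$ of $\mu$. It also shows that $A_\ell\eta(\tau)=b\,c(F)$ is necessary. When $A_\ell$ is invertible this is sufficient too, since for fixed $b$ both conditions define cosets of $\mathcal L_\ell(n)$.

All the conditions involve only $\delta(F)$ and the action of $F$ on $T/4T$, and none depends on the choice of decomposition group. $\square$

### 2.2 Cubes of twists

**Definition 2.2.1.** A *cube* consists of $n$ and distinct primes $z_1,z_1',\dots,z_m,z_m'$ of type I, with $z_j\mid n$ and $z_j'\nmid n$, subject to two conditions. Let $\Sigma_1$ be the union of $\Sigma_0$ and the set of primes dividing $n/(z_1\cdots z_m)$. For each $j$ we require that

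1. $z_j$ and $z_j'$ have the same Frobenius class in $\Omega$;
2. some $\varpi_j\in\mathbb Z[\sqrt{-1}]$ of norm $d_j=z_jz_j'$ is a square in $\mathbb Q_v\otimes\mathbb Q(\sqrt{-1})$ for all $v\in\Sigma_1$.

For $t\in\{0,1\}^m$, the integer $n(t)$ is obtained from $n$ by replacing $z_j$ with $z'_j$ whenever $t_j=1$.

Fix a cube. We use $z$ for any of its $2m$ primes. Let $\Sigma$ consist of these primes and $\Sigma_1$, and let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma$. Each $d_j$ is a square at all places of $\Sigma_1$. By Lemma 2.1.4, the group $S(n(t))$ therefore equals $S(n)$, and its elements are unramified at every $z$.

For $s=(b,\eta)\in S(n)$ define the *colour* of $j$ to be
$$\nu_s(j)=\nu\big(\eta(F_z)+b\,\delta(F_z)/\pi\big),\qquad z\in\{z_j,z_j'\}.$$
This is well defined. Quadratic reciprocity gives $\eta(F_{z_j})=\eta(F_{z_j'})$, and conjugating $F_z$ by $\sigma$ changes $\delta(F_z)/\pi$ by $c(\sigma)$, which $\nu$ kills.

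Let $R$ be the $\mathcal O$-algebra of functions on $\{0,1\}^m$ generated by the functions $w_j=\pi t_j$. The squarefree monomials in the $w_j$ form a basis, and $w_j^2=\pi w_j$. Hence
$$\bar R=R/\pi R=\mathbb F_2[w_1,\dots,w_m]/(w_1^2,\dots,w_m^2).$$
Let $\mathfrak m$ and $I$ be the maximal ideals of $R$ and $\bar R$. Every element of $I$ has square zero. For $Y\subset\{0,1\}^m$, let $R_Y$ be the image of $R$ in $\mathcal O^Y$. Then $\bar R_Y=R_Y/\pi R_Y$ has dimension $\#Y$.

Write Jacobi symbols additively, as $\left(\frac ab\right)=(-1)^{[a,b]}$, and put
$$Q_s=\sum_{j<l}\big(\nu_s(j)+\nu_s(l)\big)\,[d_j,d_l]\,w_jw_l\in\bar R .$$

Let $G$ act on $T_n\otimes R$ through its action on $T_n$, multiplied by
$$\Theta(\sigma)=\prod_j\big(1+i\pi w_j\chi_{d_j}(\sigma)\big).$$
Here and below, elements of $\mathbb F_2$ are lifted to $\{0,1\}$ when necessary. Since $i\pi w_j=-2t_j$, this module specializes at $t$ to $T_{n(t)}$. We now construct an approximate cocycle in it, using the dihedral fields familiar from Rédei's work.

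Choose square roots $\omega_0,\omega_1$ of $\varpi_j$ and its conjugate. Define $\psi_j:G\to\mathbb F_2$ by $\sigma\omega_0=(-1)^{\psi_j(\sigma)}\omega_{\varepsilon_0(\sigma)}$. Since $\omega_0\omega_1=\sqrt{d_j}$, we have $d\psi_j=\chi_{d_j}\cup\varepsilon_0$.

For $v\in\Sigma_1$, the restriction of $\psi_j$ to $G_v$ is $0$ or $\varepsilon_0$. Conjugating $G_v$ by $\sigma$ changes it by $\chi_{d_j}(\sigma)\varepsilon_0$. We may therefore choose $G_v$ so that all $\psi_j$ vanish on it. For $z\mid d_j$ we choose $G_z$ above the Gaussian prime that does not divide $\varpi_j$. Then all $\psi_l$ are unramified on $G_z$.

Lift $\delta$ to a cochain $\tilde\delta:G\to T$ with $\tilde\delta(1)=0$, lift $P_0$ to $\tilde P\in T$, and set
$$\Xi=\tilde\delta+\pi\sum_jw_j\psi_j\tilde P .$$

**Lemma 2.2.2.** *We have $d\Xi\equiv\pi^2E\pmod{\pi^3}$ for a cochain $E$ with values in $M\otimes\bar R$. There are $\kappa_0,\dots,\kappa_m\in C^2(G,\mathbb F_2)$ such that $\kappa=\kappa_0+\sum w_j\kappa_j$ satisfies $d\kappa=c\cup E$. For $j\ge1$ and $v\in\Sigma$, the restriction of $\kappa_j$ to $G_v$ is a cocycle.*

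**Proof.** Let $d_0$ be the differential for $T_n$. Expanding $\Theta$ gives
$$d\Xi\equiv d_0\tilde\delta+\pi\sum_jw_j\big(d_0(\psi_j\tilde P)+i\,\chi_{d_j}\cup\tilde\delta\big)+\pi^2E'\tilde P\pmod{\pi^3},$$
where $E'$ has values in $R$. The first term is divisible by $\pi^2$. Each bracket is divisible by $\pi$, because $d\psi_j=\chi_{d_j}\cup\varepsilon_0$. Thus $E=E_0+\sum w_jE_j+E'P_0$, where the $E_j$ have values in $M$. For $j\ge1$ the cochain $E_j$ vanishes on $G_v$ for all $v\in\Sigma_1$.

Since $dE=0$ and $\nu(P_0)=0$, each $\nu(E_j)$ is a cocycle, and
$$c\cup E=\varepsilon_0\cup\Big(\nu(E_0)+\sum_j w_j\nu(E_j)\Big).$$
At the real place write $\tilde\delta=x_\infty+\pi\zeta$ with $x_\infty\in Z_\infty(n)$. For complex conjugation $\sigma$ we find $E_0(\sigma,\sigma)=A(\sigma)\bar\zeta(\sigma)\in\mathbb F_2P_0$. Hence $\nu(E_0)$ also vanishes on $G_\infty$.

The restriction $H^3(G,\mathbb F_2)\to H^3(G_\infty,\mathbb F_2)$ is an isomorphism ([NSW], 8.6.10). We can therefore solve $d\kappa_j=\varepsilon_0\cup\nu(E_j)$ for all $j\geq0$. The last assertion follows because $E_j$ vanishes on $G_v$ for $v\in\Sigma_1$, and $\varepsilon_0$ vanishes on each $G_z$. $\square$

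### 2.3 The quadratic relation

Fix $\sigma_0,\dots,\sigma_g\in G_{\mathbb Q}$ dual to $\varepsilon_0,\dots,\varepsilon_g$, and linear forms $\phi_k:T\to\mathcal O$ with $\phi_k(P_k)\equiv1\bmod\pi$. For a cochain $\eta$ put $\Phi(\eta)=(\phi_k(\eta(\sigma_k)))_k$. Modulo $\pi$ this map is bijective on $U$. Its kernel $S^0(n)$ in $S(n)$ is therefore a complement of $U$.

Let $\mathcal N_t$ be the module of pairs $(b,\eta)\in\mathcal O\times C^1(G,T)$ such that $\Phi(\eta)=0$ and $b\,\Xi(t)+\pi\eta$ is a Selmer cocycle for $n(t)$. It is saturated in $\mathcal O\times C^1(G,T)$.

The rank of $\mathcal N_t$ equals the $\mathcal O$-corank of the $2^\infty$-Selmer group of $J_{n(t)}$. To see this, first drop the condition on $\Phi$. Then $\pi$ times any Selmer cocycle comes from a pair. Since $c\notin U_0$, the pairs that give torsion classes are
$$\big(-\pi a,\ \ \sigma\mapsto a\,\Xi(t)(\sigma)+(\sigma-1)x/\pi\big),\qquad a\in\mathcal O,\ x\in T,$$
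and $\Phi$ maps these isomorphically onto $\mathcal O^{g+1}$.

Suppose we are given a nonempty set $Y\subset\{0,1\}^m$ and a nonzero $u_t\in\mathcal N_t$ for each $t\in Y$. We regard these as a single pair $u=(b,\eta)$ with coefficients in $\mathcal O^Y$. Let $\mathcal X\subset\mathcal O^Y$ be the $R$-module generated by $b$ and the coordinates of all values of $\eta$. It is a faithful $R_Y$-module.

**Proposition 2.3.1.** *The reduction of $u$ modulo $\mathfrak m\mathcal X$ lies in $S^0(n)\otimes\mathcal X/\mathfrak m\mathcal X$. Let $S_u\subset S^0(n)$ be the smallest subspace for which it lies in $S_u\otimes\mathcal X/\mathfrak m\mathcal X$. Then $S_u\ne0$, and for every basis $s_1,\dots,s_r$ of $S_u$ there are linear forms $\Lambda_a$ in the $w_j$ such that*
$$\prod_{a=1}^r(Q_{s_a}+\Lambda_a)=0\quad\text{in }\bar R_Y.$$

**Proof.** Put $x=b\,\Xi+\pi\eta$, a cocycle with values in $T\otimes\mathcal X$. Bars denote reduction modulo $\pi$, and $\bar{\mathcal X}=\mathcal X/\pi\mathcal X$.

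*Local conditions.* For $v\in\Sigma_1$ choose $x_v\in Z_v(n)$ lifting $c$. At the primes $z$, where $c$ vanishes, put $x_z=0$. On each $G_v$ with $v\in\Sigma$ write
$$\Xi=x_v+\pi\zeta_v,\qquad x=bx_v+\pi\xi_v,\qquad\xi_v=\eta+b\zeta_v .$$
As $d\Xi\equiv0\bmod\pi^2$, the maps $\bar\eta$, $\bar\zeta_v$ and $\bar\xi_v$ are homomorphisms. Each $\bar\zeta_z$ is unramified.

For $v\in\Sigma_1$ the cochain $\zeta_v$ does not depend on $t$. Saturation shows that $x|_{G_v}$ and $\xi_v$ lie in $Z_v(n)\otimes\mathcal X$, so $\bar\xi_v\in\mathcal L_v(n)\otimes\bar{\mathcal X}$.

For $z\mid d_j$ we divide (2) by $\pi^2$. The operator $(\sigma-1)/\pi$ reduces to $A(\sigma)+\lambda(\sigma)$, where $\lambda=\sum_lw_l\chi_{d_l}$. We obtain
$$\bar\xi_z(\tau_z)=p_z\,\bar\xi_z(F_z),\qquad p_z=w_j\big(1+\lambda(F_z)\big).\tag{3}$$

Let $W$ be the space of $(b',\eta')\in\mathbb F_2\times\operatorname{Hom}(G,M)$ with $\eta'+b'\bar\zeta_v\in\mathcal L_v(n)$ for all $v\in\Sigma_1$. Then $S(n)$ is the subspace of $W$ unramified at every $z$. We have $\bar u\in W\otimes\bar{\mathcal X}$, and (3) proves the first assertion.

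*A reciprocity law modulo $\pi^3$.* Since $\bar x=\bar bc$, Lemma 2.2.2 shows that $x\cup\Xi+\pi^2b\kappa$ is a $2$-cocycle on $G$ with values in $(\mathcal X/\pi^3\mathcal X)(1)$. Its restriction to $G_v$ is a sum of four cocycles,
$$x\cup x_v\ +\ 2\,\xi_v\cup\zeta_v\ +\ b\big((1-i)\,x_v\cup\zeta_v+\pi^2\kappa_0\big)\ +\ \pi^2b\sum_{j\ge1}w_j\kappa_j .$$
The first has invariant $0$ by isotropy. The second has invariant $\pi^2(\bar\xi_v,\bar\zeta_v)_v$. The invariant of the third is $b$ times a constant in $\pi\mathcal O$. That of the fourth is $\pi^2b$ times a linear form in the $w_j$.

The invariants at the places of $\Sigma$ sum to zero, and $\mathcal X$ is torsion-free. If the sum of the constants is not divisible by $\pi^2$, it follows that $\bar b=0$. Otherwise
$$\sum_{v\in\Sigma}(\bar\xi_v,\bar\zeta_v)_v=\bar b\,\Lambda\tag{4}$$
for some $\Lambda\in\bar R$ of degree at most $1$. In the first case we replace $W$ by its subspace $b'=0$ and put $\Lambda=0$.

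*A symmetric form.* For $u'=(b',\eta')\in W\otimes\bar R$ put
$$\xi'_v=\eta'+b'\bar\zeta_v,\qquad \rho(u')=\sum_{v\in\Sigma}(\xi'_v,\bar\zeta_v)_v .$$
With similar notation for $u''$, define
$$B(u',u'')=\sum_z\big\langle\xi'_z(\tau_z)+p_z\xi'_z(F_z),\ \xi''_z(F_z)\big\rangle+b''\big(\rho(u')+b'\Lambda\big).$$
By (3) and (4) we have $B(\bar u,u'')=0$ in $\bar{\mathcal X}$ for all $u''$.

For $u',u''\in W$, Hilbert reciprocity gives $\sum_v(\eta',\eta'')_v=0$. As the $\mathcal L_v(n)$ are isotropic, this says that
$$\sum_z(\xi'_z,\xi''_z)_z+b''\rho(u')+b'\rho(u'')+b'b''\sum_v(\bar\zeta_v,\bar\zeta_v)_v=0 .$$
Taking $u''=u'$ shows that the last term always vanishes. By (1), what remains says that $B$ is symmetric.

*The determinant.* Write $u\equiv\sum s_a\otimes b_a\pmod{\mathfrak m\mathcal X}$ with $b_a\in\mathcal X$. The coordinates of $u$ generate $\mathcal X$ and $S_u$ is minimal, so the $b_a$ form a basis of $\mathcal X/\mathfrak m\mathcal X$. By Nakayama's lemma they generate $\mathcal X$, and $r\ge1$. Hence $\bar u=\sum u_a\bar b_a$ with $u_a\in s_a+W\otimes I$.

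The symmetric matrix $\Gamma=(B(u_a,u_{a'}))$ annihilates the vector $(\bar b_a)$. In particular its entries lie in $I$. Some lift of $\Gamma$ to $R$ annihilates $(b_a)$, and the determinant of that lift kills the faithful module $\mathcal X$. So $\det\Gamma=0$ in $\bar R_Y$.

In the expansion of $\det\Gamma$, each permutation of order greater than $2$ cancels against its inverse. A permutation of order $2$ contributes a multiple of the square of an element of $I$, which is zero. Thus $\det\Gamma=\prod_aB(u_a,u_a)$. Symmetry and the vanishing of squares also give $B(u_a,u_a)=B(s_a,s_a)$.

Finally, let $s=(b',\eta')\in S_u$. Then each $\xi_z'$ is unramified, so $\rho(s)$ is a constant. Moreover $\langle\xi'_z(F_z),\xi'_z(F_z)\rangle=\nu_s(j)$ for $z\mid d_j$. Since
$$p_{z_j}+p_{z_j'}=w_j\sum_{l\ne j}[d_l,d_j]\,w_l,$$
we get $B(s,s)=Q_s+b'(\rho(s)+\Lambda)$. For $s=s_a$ this lies in $I$, so the second summand is a linear form. $\square$

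### 2.4 Counting zeros

We identify $\bar R$ with the exterior algebra of $\mathbb F_2^m$. A homogeneous element of degree $2$ has *rank* $2k$ if it equals $\sum_{a=1}^kv_av_a'$ for independent linear forms $v_a,v_a'$.

**Lemma 2.4.1.** *For every linear form $\Lambda$, the set $\{0,1\}^m$ is a union of two sets $Y$ for which $\Lambda=0$ in $\bar R_Y$.*

**Proof.** If $\Lambda=\sum_{j\in V}w_j$, then $\frac\pi2\big(1-\prod_{j\in V}(1-2t_j)\big)$ lies in $R$, reduces to $\Lambda$, and takes only the values $0$ and $\pi$. $\square$

**Proposition 2.4.2.** *Suppose that $Q$ has rank $2k>0$, that $\Lambda$ is linear, and that $Q+\Lambda=0$ in $\bar R_Y$. Then $\#Y\le C\,2^m/\sqrt k$ for an absolute constant $C$.*

**Proof.** By Lemma 2.4.1 we may assume $\Lambda=0$. The substitutions $t_j\mapsto1-t_j$ preserve $R$ and act trivially on $\bar R$, so we may also assume $0\in Y$. Let $\mathfrak a\subset R$ be the ideal of functions vanishing on $Y$, and let $\bar{\mathfrak a}$ be its image in $\bar R$. Then $Q\in\bar{\mathfrak a}$ and $\#Y=\dim\bar R/\bar{\mathfrak a}$.

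For $\varphi\in I$ let $\varphi^{[2]}$ be the sum of the products of all unordered pairs of distinct monomials of $\varphi$. For $\varphi,\varphi'\in I$ we have
$$(\varphi+\varphi')^{[2]}=\varphi^{[2]}+\varphi'^{[2]}+\varphi\varphi',$$
and hence $(\varphi\varphi')^{[2]}=0$.

Let $\varphi\in\bar{\mathfrak a}\cap I^2$. Lift it to $\sum_{V\ne\emptyset}c_Vw_V\in\mathfrak a$, where $w_V=\prod_{j\in V}w_j$. Half the square of this lift is
$$\sum_Vc_V^2\frac{\pi^{\#V}}2w_V+\sum_{\{V,V'\},\,V\ne V'}c_Vc_{V'}w_Vw_{V'} .$$
This function vanishes on $Y$, and it lies in $R$ because $\pi\mid c_V$ when $\#V=1$. It reduces to $\varphi^{[2]}$ plus the part of $\varphi$ of degree $2$.

Write $Q=q_1+\dots+q_k$ with $q_a=v_av'_a$, and let $e_j$ be the elementary symmetric functions of the $q_a$. Then $e_j^{[2]}=\frac12\binom{2j}je_{2j}$, and the coefficient is odd when $j$ is a power of $2$. Starting from $e_1=Q$, we find that $e_2,e_4,e_8,\dots$ lie in $\bar{\mathfrak a}$. Every $e_j$ with $j\ge1$ is a product of some of $e_1,e_2,e_4,\dots$, so it lies in $\bar{\mathfrak a}$ too.

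Next we show that $\mathbb F_2[q_1,\dots,q_l]/(q_a^2,e_1,\dots,e_l)$ has dimension at most $\binom l{\lfloor l/2\rfloor}$. The argument is a standard straightening; compare [Ta]. In this ring $\prod_a(1+q_aX)=1$, and each factor is its own inverse. So $e_j$ takes the same value on any set of variables as on its complement.

Suppose that a monomial contains $j>a/2$ of the first $a$ variables. Take the set consisting of these $j$ variables and all variables after the $a$-th. Its complement has fewer than $j$ elements, so $e_j$ vanishes on it. This rewrites the monomial as a sum of monomials with larger sum of indices. The ring is therefore spanned by the monomials that contain at most half of every initial segment of the variables. By the ballot theorem there are $\binom l{\lfloor l/2\rfloor}$ of these.

Extend the $v_a,v'_a$ to a basis of the linear forms. Each monomial in this basis is uniquely a product of some $q_a$ and a monomial $\mu$ divisible by no $q_a$. If $\mu$ avoids exactly $l$ of the pairs $\{v_a,v_a'\}$, then it kills the other $q_a$. The $2^l$ monomials belonging to $\mu$ thus span a space of dimension $O(2^l/\sqrt{l+1})$ modulo $\bar{\mathfrak a}$. For a uniformly random monomial, $l$ is binomially distributed with parameters $k$ and $\frac12$. Summing over $\mu$ gives the result. $\square$

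**Corollary 2.4.3.** *Given $r\geq1$ and $\epsilon>0$, there are $k_1,\dots,k_r$ with the following property. Suppose that $\prod_{a=1}^r(Q_a+\Lambda_a)=0$ in $\bar R_Y$, with $Q_a$ quadratic and $\Lambda_a$ linear. Suppose also that, after some of the $w_j$ are set to zero, each $Q_a$ becomes a sum of $k_a$ monomials, and that each remaining variable occurs in exactly one of all these monomials. Then $\#Y\le\epsilon2^m$.*

**Proof.** Suppose that $Y$ has density greater than $\epsilon$. Fix suitable values of the coordinates $t_j$ belonging to the discarded variables, and apply Lemma 2.4.1. We obtain a subset of density at least $\epsilon_1=2^{-r}\epsilon$ in $\prod_a\{0,1\}^{2k_a}$ for which $\prod Q_a=0$.

Choose $k_1$ with $C/\sqrt{k_1}<\epsilon_1/2$. A proportion at least $\epsilon_1/2$ of the fibres in the first direction have density at least $\epsilon_1/2$. By the pigeonhole principle, one such fibre $Y_1$ occurs over a set of density at least some $\epsilon_2>0$ depending only on $\epsilon_1$ and $k_1$. Choose $k_2$ in terms of $\epsilon_2$, and continue.

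Our set then contains a product $Y_1\times\dots\times Y_r$ with $Q_a\ne0$ in $\bar R_{Y_a}$, by Proposition 2.4.2. The ring attached to this product is $\bigotimes_a\bar R_{Y_a}$, in which $\prod Q_a\ne0$. This is a contradiction. $\square$

## 3 Arithmetical applications

We now place a random twist in a random cube. This gives part (a) of the main theorem directly. For the other parts we also need the distribution of $\operatorname{Sel}(n)$ and of the Cassels–Tate pairing on it.

### 3.1 Random twists

The following subdivision is a simple version of the grids of [Sm]. Put $L=\log\log H$ and $D=\exp(L^3)$. A prime is *large* if it exceeds $D$. Write $n$ as $n_0$ times a product of large primes, where $n_0$ has no large prime factor.

Divide $(D,\infty)$ into intervals whose endpoints have ratio $1+L^{-2}$. Given $n_0$, a *bin* is the set of primes in one interval with a given Frobenius class in $\Omega(\sqrt p:p\mid n_0)$. A *cell* is a set $n_0\mathcal B_1\cdots\mathcal B_k$, where the $\mathcal B_j$ are bins in distinct intervals.

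**Definition 3.1.1.** A cell is *good* if it lies in $[-H,H]$ and satisfies the following conditions.

1. The integer $n_0$ has at most $L^{3/4}$ prime factors, and the number of bins of each type is within $L^{3/4}$ of $2^{-g-1}L$.
2. Each of its bins satisfies $\#\mathcal B\ge e^{-L^2}\max\mathcal B$.
3. If a quadratic character is unramified outside $\Sigma_0$ and the primes of $n_0$, and is trivial on all the cell's bins of type $(0,\dots,0)$, then it lies in the span of the $\varepsilon_k$.

**Lemma 3.1.2.** *All but $O(H/\sqrt L)$ squarefree integers in $[-H,H]$ lie in good cells.*

**Proof.** Condition 1 fails for $O(H/\sqrt L)$ integers, by the inequalities of Markov and Turán–Kubilius. The sum of $1/p$ over an interval is $O(L^{-2})$, so $O(H/L)$ integers have two prime factors in one interval. If a cell satisfying condition 1 leaves $[-H,H]$, its elements have $|n|\ge H(1-O(1/L))$.

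For given $n_0$ there are $e^{O(L)}$ relevant bins, and a bin violating condition 2 has $\sum1/p\le2e^{-L^2}$. As $\sum1/|n_0|\ll L^3$, such bins account for $O(H/L)$ integers.

Suppose that $\chi_d$ violates condition 3. The part $d'$ of $d$ prime to $\Sigma_0$ divides $n_0$, so $d'\le\exp(L^4)$. A nonprincipal real character $\chi$ of modulus $q$ satisfies $\sum_{p\le x}\chi(p)/p\le\log\log q+O(1)$, because its $L$-function is $O(\log q)$ on $[1,\infty)$. Hence the large primes $p\le\sqrt H$ of type $(0,\dots,0)$ with $\chi_d(F_p)=1$ satisfy
$$\sum1/p\ge2^{-g-2}L-O(\log L).$$
None of them divides $n$. By Brun's sieve this leaves $\ll (H/d')L^{O(1)}\exp(-2^{-g-2}L)$ integers. The sum over $d$ is $O(H/L)$. $\square$

**Lemma 3.1.3.** *Choose large primes $p_1,\dots,p_k$, with $k\le4L$, independently and uniformly from sets $\mathcal B_j$ with $\#\mathcal B_j\ge e^{-2L^2}\max\mathcal B_j$. Let $V$ be a set of indices. Up to an error $O(e^{-L^2})$ in total variation, the symbols $[p_j,p_l]$ with $j<l$ and $\{j,l\}\cap V\ne\emptyset$ are independent fair bits, independent of $(p_j)_{j\notin V}$.*

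**Proof.** For coefficients bounded by $1$ and supported on odd squarefree integers we have ([FK], Lemma 15)
$$\sum_{a\le X}\sum_{b\le X'}\gamma_a\gamma'_b\Big(\frac ab\Big)\ll XX'\min(X,X')^{-1/3}.$$
Consider a nonempty product of the Legendre symbols in question, multiplied by any function of $(p_j)_{j\notin V}$ bounded by $1$. Fix all primes except the two in one of these symbols. The estimate shows that the mean is $O(e^{4L^2}D^{-1/3})$. There are $e^{O(L^2)}$ such products, and two of the primes coincide with negligible probability. Fourier inversion finishes the proof. $\square$

**Convention. From now on $n$ is uniformly distributed in a good cell, and a choice of large prime factors of $n$ means a fixed choice of bins. All estimates are uniform in the cell.**

The quantities that we average are bounded by $e^{O(L)}$, so we may ignore the error in Lemma 3.1.3.

Put $\ell^*=\pm\ell\equiv1\pmod4$. A homomorphism $G_{\mathbb Q}\to M$ that is unramified outside $\Sigma_0$ and the primes of $n$ has a unique expression
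$$y=y_0+\sum_{\ell\mid n,\ \ell\notin\Sigma_0}\chi_{\ell^*}\,\mu_\ell,\qquad\mu_\ell\in M,\tag{5}$$
with $y_0$ unramified outside $\Sigma_0$. We use these coefficients to compare different $n$ in the cell. If $\ell\mid n$ is large and $\chi_n(F_\ell)=0$, then
$$y(F_\ell)=\sum_{\ell'\mid n\text{ large},\ \ell'\ne\ell}[\ell,\ell']\,(\mu_\ell+\mu_{\ell'})+(\text{a term fixed by the cell and the coefficients}).\tag{6}$$

**Remark 3.1.4.** Let $\mathcal Z$ be a set of large prime factors of $n$ of types I and III, and let $z_0\in\mathcal Z$. Let $\mathcal D$ record the symbols among the large prime factors $\ell\notin\mathcal Z$, together with the sums $\sum_{z\in\mathcal Z}[\ell,z]$.

Elements of $\operatorname{Sel}(n)$ are unramified on $\mathcal Z$ and are subject to no other condition there. So by Lemma 2.1.4 and (6), the data $\mathcal D$ determine $\operatorname{Sel}(n)$. They determine $S(n)$ too if all primes of $\mathcal Z$ have type I. Given $\mathcal D$, the symbols $[\ell,z]$ with $\ell\notin\mathcal Z$ and $z\in\mathcal Z\setminus\{z_0\}$ are independent fair bits.

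We now build the cube. Let $m=\lfloor2^{-g-2}L\rfloor$, and choose large prime factors $\mathcal Z=\{z_0,\dots,z_m\}$ of type I. Fix a Gaussian prime element above every prime congruent to $1$ modulo $4$. Divide the bin of $z_j$ into classes according to the image of this element in the product of the groups $(\mathbb Q_v\otimes\mathbb Q(\sqrt{-1}))^*$ modulo squares, for $v\in\Sigma_1$. For $1\le j\le m$, choose $z_j'$ independently and uniformly in the class of $z_j$.

**Lemma 3.1.5.** *Every $n(t)$ is uniformly distributed in the cell. Up to an error $O(1/L)$, the construction yields a cube, and the symbols $[d_j,d_l]$ with $j<l$ are independent fair bits, independent of $\mathcal D$ and of all colours.*

**Proof.** Condition on $\Sigma_1$ and on the classes. This fixes $\mathcal D$ and the colours. The primes $z_j,z_j'$ are then independent and uniform in their classes. They can therefore be interchanged, which proves the first claim.

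Each bin has $e^{O(L)}$ classes. Outside an event of probability $e^{-L^2+O(L)}$, each chosen class contains a proportion at least $e^{-L^2}$ of its bin. Lemma 3.1.3 then applies to the $2m$ primes. $\square$

### 3.2 The exceptional twists

We restate part (a) of the main theorem.

**Theorem 3.2.1.** *There are $O(H/\sqrt{\log\log H})$ squarefree $n$ with $|n|\le H$ and $\text{Ш}(J_n)[2]=0$.*

**Proof.** Take a random cube and let $Y=\{t:\text{Ш}(J_{n(t)})[2]=0\}$. By Lemmas 3.1.2 and 3.1.5, it suffices to show that the mean of $\#Y/2^m$ is $O(L^{-1/2})$.

For $t\in Y$, the group $J_{n(t)}(\mathbb Q)$ has rank $\dim\operatorname{Sel}(n)-g$ over $\mathbb Z[i]$. Hence
$$\operatorname{rank}\mathcal N_t\ge\dim\operatorname{Sel}(n)-g\ge\dim S(n)-g-1=\dim S^0(n).$$
Since $\mathcal N_t$ is saturated, $\mathcal N_t/\pi\mathcal N_t$ injects into $S^0(n)$. This injection is therefore an isomorphism, and $S(n)\ne\operatorname{Sel}(n)$.

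We may thus assume that $S^0(n)$ contains an element $s=(1,\eta)$, as otherwise $Y$ is empty. Choose $s$ as a function of $\mathcal D$.

Choose an $\mathcal O$-linear map $\Psi$ on pairs, given by the first component and some coordinates of values of the second, whose reduction is bijective on $S^0(n)$. Then $\Psi$ is bijective on $\mathcal N_t$ for $t\in Y$. Fix a lift of $\Psi(s)$, and let $u_t\in\mathcal N_t$ be its preimage. Since $\Psi(u)$ is constant on $Y$, we have $u\equiv s\otimes1\pmod{\mathfrak m\mathcal X}$. Proposition 2.3.1 gives $Q_s+\Lambda=0$ in $\bar R_Y$ for a linear form $\Lambda$.

Let $\ell$ be a large prime factor of $n$ of type III. By Lemma 2.1.4 we have $\eta(\tau_\ell)=P_1$, so $[\ell,z_j]$ occurs in $\nu_s(j)$ with coefficient $1$. By Remark 3.1.4, the colours $\nu_s(j)$ are independent fair bits. With probability $1-O(1/m)$, each colour occurs at least $m/3$ times.

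The rank of $Q_s$ is twice the rank of the matrix of symbols $[d_j,d_l]$ between the two colours. This matrix is uniformly random, so its rank is at least $m/4$ with probability $1-O(1/m)$. In that case Proposition 2.4.2 gives $\#Y/2^m\ll m^{-1/2}\ll L^{-1/2}$. $\square$

### 3.3 The Selmer group of the isogeny

We first bound a mean value by the method of unlinked indices of Heath-Brown [HB]. Give $M\oplus M$ the quadratic form $q(\mu,\mu')=\langle\mu,\mu'\rangle$. For a type $\varepsilon$, let $K_\varepsilon$ be the kernel of the corresponding map $A$.

**Lemma 3.3.1.** *Let $\mathcal U$ be a maximal subspace on which $q$ vanishes, different from $M\oplus0$ and $0\oplus M$. Then*
$$\sum_\varepsilon\big(\dim(\mathcal U\cap K_\varepsilon^2)-\dim K_\varepsilon\big)<0 .$$

**Proof.** Put $V=\{k\ge1:\varepsilon_k=0\}$, and let $M_V$ be the span of the $P_k$ with $k\in V$. Then $K_\varepsilon=M_V$ if $\varepsilon_0=0$, and $K_\varepsilon=M_V\cap\ker\nu$ if $\varepsilon_0=1$. Each summand is at most the dimension of the radical of $K_\varepsilon$. This dimension is $1$ for the $2^{g-1}-1$ types with $\varepsilon_0=1$ and $\#V$ positive and even. It is $0$ for all other types.

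Suppose that $\mathcal U\cap M_{\{k\}}^2=0$ for some $k$, and let $k\notin V$. We claim that the summands with $\varepsilon_0=0$ for $V$ and $V\cup\{k\}$ are not both zero. If they were, we could take $u\in\mathcal U\cap M_{V\cup\{k\}}^2$ outside $M_V^2$. Its component in $M_V^2$ is orthogonal to the maximal isotropic subspace $\mathcal U\cap M_V^2$, and so lies in it. Its component in $M_{\{k\}}^2$ is then a nonzero element of $\mathcal U$, which is impossible. The total is therefore at most $-2^{g-1}+(2^{g-1}-1)$.

If there is no such $k$, then $\mathcal U$ contains $(P_k,0)$ or $(0,P_k)$ for every $k$. Thus $\mathcal U=M_{V'}\oplus M_{V''}$ for a partition of $\{1,\dots,g\}$ into two nonempty sets. Now no summand is positive, and the summand for $\varepsilon=(1,0,\dots,0)$ is $-1$. $\square$

Choose a set $\mathcal P$ of $\lfloor\sqrt L\rfloor$ large prime factors of $n$ of type II. Define $\operatorname{Sel}'(n)$ like $\operatorname{Sel}(n)$, except that at the primes of $\mathcal P$ we only require the homomorphism to be unramified.

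**Lemma 3.3.2.** *The mean of $\#\operatorname{Sel}'(n)$ is $O(1)$. With probability $1-o(1)$ we have $\operatorname{Sel}(n)\cap\operatorname{Sel}'(n)=U$.*

**Proof.** We begin with an observation. Suppose that $y$ in (5) is unramified at all large primes, and that $y(F_\ell)\in K_\ell^\perp$ for all large $\ell\mid n$ outside $\mathcal P$. By condition 3 of Definition 3.1.1, $y$ is a linear function of the type. The primes whose type is a unit vector then show that $y\in U$.

It therefore suffices to count the elements of $\operatorname{Sel}'(n)$, and of $\operatorname{Sel}(n)\cap\operatorname{Sel}'(n)$, that ramify at some large prime. We drop the conditions at $\Sigma_0$. By Lemma 2.1.4 each count is at most
$$\sum_{y_0,\ (\mu_\ell)}\ \operatorname*{Avg}_{(\mu'_\ell)}\ (-1)^{\sum_\ell\langle y(F_\ell)+\beta_\ell(\mu_\ell),\,\mu'_\ell\rangle}.$$
Here $\mu_\ell,\mu'_\ell\in K_\ell$, we have $\mu_\ell=0$ on $\mathcal P$, and $\mu_\ell\ne0$ for some large $\ell$. For the first count we also impose $\mu'_\ell=0$ on $\mathcal P$. Below, $\gamma$ denotes a positive constant.

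Consider the terms with $\mu'_\ell\ne0$ for some large $\ell$, and put $u_\ell=(\mu_\ell,\mu_\ell')$. By (6), the symbol between two large primes occurs in the exponent with coefficient $q(u_\ell+u_{\ell'})$. The term has mean zero unless all these coefficients vanish.

Since $u_\ell=0$ at primes of type I, the $u_\ell$ with $\ell$ large in any remaining term lie in a space $\mathcal U$ as in Lemma 3.3.1. The small primes, the set $\mathcal P$, and the fluctuations in the number of primes of each type cost a factor $e^{O(L^{3/4})}$. By that lemma these terms contribute $O(e^{-\gamma L})$.

In the other terms, $\mu'_\ell=0$ for all large $\ell$. Removing the requirement that some large $\mu_\ell$ be nonzero changes their total by $O(e^{-\gamma L})$. Put $y'=\sum_p\chi_p\mu'_p$, the sum being over the small primes. By quadratic reciprocity, the sum over $\mu_\ell$ for a large $\ell\notin\mathcal P$ vanishes unless $y'(F_\ell)\in K_\ell^\perp$.

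If this holds for all such $\ell$, the observation gives $y'\in U$, and so all $\mu'_p$ vanish. What is left is the number of choices of $y_0$ in the first count, and $2^{-\#\mathcal P}$ times that number in the second. $\square$

The next argument uses isotropic subspaces in the manner of [KMR].

**Proposition 3.3.3.** *For $r\ge1$, the probability that $\dim\operatorname{Sel}(n)/U_0=r$ tends to $\alpha/\prod_{j=1}^{r-1}(2^j-1)$.*

**Proof.** Let $\operatorname{Sel}^+$ be the group obtained by requiring only $y(\tau_\ell)\in\mathbb F_2P_1$ at $\ell\in\mathcal P$. Define $a,a':\operatorname{Sel}^+\to\mathbb F_2^{\mathcal P}$ by
$$a(y)_\ell=\langle y(\tau_\ell),P_1\rangle,\qquad a'(y)_\ell=\langle y(F_\ell)+\beta_\ell(y(\tau_\ell)),P_1\rangle .$$
Their kernels are $\operatorname{Sel}'(n)$ and $\operatorname{Sel}(n)$. By Poitou–Tate duality and (1), the image of $(a,a')$ is maximal isotropic for the standard symplectic form.

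Put $V=a(\operatorname{Sel}^+)$. It follows that $a'(\operatorname{Sel}'(n))=V^\perp$, and that $a(y)\cdot a'(y')$ defines a symmetric form on $V$. If $\operatorname{Sel}(n)\cap\operatorname{Sel}'(n)=U$, then $a$ identifies $\operatorname{Sel}(n)/U$ with the radical of this form.

Choose a large prime factor $z_0$ of type I. Condition on all symbols except those among $\mathcal P\cup\{z_0\}$. This fixes $\operatorname{Sel}^+$ and $a$. By (6), we have $a'=a'_0+Za$, where $a'_0$ is fixed and $Z$ is a uniformly random symmetric matrix. Indeed, the symbols within $\mathcal P$ give the entries off the diagonal, and the symbols with $z_0$ make the diagonal uniform.

The conditioning thus fixes $V$ and $\ker a\cap\ker a'$, and our form on $V$ is uniformly random. By Lemma 3.3.2, with probability $1-o(1)$ this intersection is $U$ and $\dim V\ge\frac12\#\mathcal P$. As the dimension grows, the probability that a symmetric form over $\mathbb F_2$ has corank $r-1$ tends to the stated value [Ma]. $\square$

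These limits sum to $1$, so $\dim S(n)$ is bounded in probability. To pass from Selmer groups to Ш we need the following consequence of Section 2.

**Proposition 3.3.4.** *With probability $1-o(1)$, the $2^\infty$-Selmer group of $J_n$ is finite.*

**Proof.** Fix $\epsilon>0$ and take a random cube. For a suitable $r_0$ and large $H$, with probability at least $1-\epsilon$ we have $\dim S^0(n)\le r_0$ and $\operatorname{Sel}(n)\cap\operatorname{Sel}'(n)=U$. This event is determined by $\mathcal D$. Fix a value of $\mathcal D$ for which it holds.

For every nonzero $(b,\eta)\in S^0(n)$, the character $\nu\circ\eta$ ramifies at a large prime. If $b=1$ we can take a prime of type III, and if $b=0$ a prime of $\mathcal P$. Choose a basis $s_1,\dots,s_r$ of each nonzero subspace of $S^0(n)$. By Remark 3.1.4, the vectors $(\nu_{s_a}(j))_a$ for $1\le j\le m$ are independent and uniform in $\mathbb F_2^r$.

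Take $k_1,\dots,k_r$ from Corollary 2.4.3. We look for $2\sum k_a$ indices arranged in pairs, with $k_a$ pairs assigned to each $a$, such that

- in each pair assigned to $a$, the two colour vectors are $0$ and the $a$-th unit vector;
- among these indices, $[d_j,d_l]=1$ exactly when $j$ and $l$ form a pair.

A given set of indices has this pattern with a fixed positive probability, and disjoint sets behave independently. Since $m\to\infty$, with probability $1-o(1)$ the pattern occurs for each of the boundedly many bases. When the other variables are set to zero, the $Q_{s_a}$ take the shape required in Corollary 2.4.3.

Let $Y=\{t:\mathcal N_t\ne0\}$. Proposition 2.3.1 and the corollary now give $\#Y\le\epsilon2^m$. The mean of $\#Y/2^m$ is thus at most $2\epsilon+o(1)$, and Lemma 3.1.5 finishes the proof. $\square$

### 3.4 The Cassels–Tate pairing

Let $\mathrm{CT}$ be the Cassels–Tate pairing, pulled back to a symmetric $\mathbb F_2$-valued form on $\operatorname{Sel}(n)/U_0$. We use two known facts about it.

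First, lift $y\in\operatorname{Sel}(n)$ to a cocycle $x:G_{\mathbb Q}\to T/2T$. This is possible because the obstruction in $H^2(\mathbb Q,M)=\operatorname{Br}(\mathbb Q)[2]^g$ vanishes locally. Choose local lifts $x_v\in Z_v(n)$ of $y$. Then
$$\mathrm{CT}(y,y')=\sum_v\big((x-x_v)/\pi,\ y'\big)_v.\tag{7}$$
This is the description of the pairing attached to $0\to J_n[\pi]\to J_n[2]\to J_n[\pi]\to0$; see [MS].

Second, by [PS], Theorems 5 and 11, and Lemma 2.1.3,
$$\mathrm{CT}(y,y)=\mathrm{CT}(y,c),\tag{8}$$
and $\mathrm{CT}(c,c)$ is the parity of the number of deficient places of $C_n$. These are the places at which $C_n$ has no divisor of odd degree.

**Lemma 3.4.1.** *The value $\mathrm{CT}(c,c)$ is constant on each cell. It equals $1$ for a set of squarefree integers of density $\frac12$.*

**Proof.** Let $\ell\notin\Sigma_0$. If $\ell\nmid n$, or if $f$ has a root in $\mathbb Q_\ell$, then $\ell$ is not deficient. Otherwise $\ell\mid n$ has type $(1,\dots,1)$. Over any extension of odd degree, $n$ and all values $nf(x)$ then have odd valuation, so $\ell$ is deficient. Deficiency at $v\in\Sigma_0$ depends only on the square class of $n$ in $\mathbb Q_v$. This proves the first claim.

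Fix the sign of $n$ and its prime factors in $\Sigma_0$. As a function of the remaining factor, $(-1)^{\mathrm{CT}(c,c)}$ is a linear combination of multiplicative functions $\chi\varphi$. Here $\chi$ is a real Dirichlet character, and $\varphi$ is supported on squarefree integers, with $\varphi(\ell)=-1$ for type $(1,\dots,1)$ and $\varphi(\ell)=1$ for the other types.

That type has density $2^{-g-1}\notin\{0,\frac12\}$. So $\chi\varphi=-1$ on a set of primes of positive density, and $\chi\varphi$ has mean zero by Wirsing's theorem [Wi]. $\square$

**Lemma 3.4.2.** *Given that $\dim\operatorname{Sel}(n)/U_0=r$, the form $\mathrm{CT}$ is asymptotically uniform among the symmetric forms that satisfy (8) and have the given value at $(c,c)$.*

**Proof.** Let $\mathcal Z$ consist of a large prime factor $z_0$ of type I and $k=\lfloor\sqrt L\rfloor$ further large prime factors of each of the types I and III. Condition on the primes outside $\mathcal Z$ and on the data $\mathcal D$ of Remark 3.1.4. By Lemma 3.1.3, the symbols $[\ell,z]$ with $\ell\notin\mathcal Z$ and $z\in\mathcal Z\setminus\{z_0\}$ are still independent fair bits.

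The group $\operatorname{Sel}(n)$ is now fixed, and so are the global lifts in (7). The local conditions modulo $2$ are fixed at all places outside $\mathcal Z$. At $z\in\mathcal Z$, equation (2) gives $x_z(\tau_z)\equiv\pi A_z^{-1}y(F_z)\bmod\pi^2$. Comparing $x_z$ with an unramified lift, we find
$$\mathrm{CT}(y,y')=(\text{a fixed term})+\sum_{z\in\mathcal Z}\langle A_z^{-1}y(F_z),y'(F_z)\rangle.\tag{9}$$
The symbols of $z_0$ are determined by the others, so we must separate its summand from the rest. To do so, divide the $k$ primes of each type into pairs $\{z,z'\}$, leaving at most one over. Condition further on the symbols of the leftover primes, on the sums $[\ell,z]+[\ell,z']$ for every pair, and on all $[\ell,z]$ with $\ell\notin\mathcal P$. This fixes the symbols of $z_0$, and different pairs remain independent.

By Lemma 3.3.2 we may assume $\operatorname{Sel}(n)\cap\operatorname{Sel}'(n)=U$. Let $y_1=c,y_2,\dots,y_r$ represent a basis of $\operatorname{Sel}(n)/U_0$. The ramification vectors of $y_2,\dots,y_r$ on $\mathcal P$ are then independent. For a pair $\{z,z'\}$ and $a\ge2$ we can therefore write
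$$y_a(F_z)=(\text{a fixed vector})+\theta_aP_1,\qquad y_a(F_{z'})=y_a(F_z)+\Delta_a,$$
where $(\theta_a)_{a\ge2}$ is uniform and the $\Delta_a$ are fixed. Before the further conditioning, the vectors $(\langle\Delta_a,P_1\rangle)_{a\geq2}$ were uniform and independent for different pairs.

A form as in the lemma is freely determined by its values at $(y_a,y_b)$ for $a<b$. So we must show that every nonzero combination $\sum_{a<b}c_{ab}\mathrm{CT}(y_a,y_b)$ is asymptotically a fair bit.

Suppose that $c_{ab}\ne0$ for some $a,b\ge2$. A pair of type I contributes a constant plus
$$\sum_{2\le a<b}c_{ab}\big(\theta_a\langle\Delta_b,P_1\rangle+\theta_b\langle\Delta_a,P_1\rangle\big).$$
With probability at least $\frac12$ this is a nonzero linear form in $\theta$. With probability $1-o(1)$ that happens for some pair, and then the combination is a fair bit.

Otherwise the combination is $\mathrm{CT}(c,y)$ for some $y\notin U$, and we omit the further conditioning. As $c(F_z)=0$ for type I, only the primes of type III contribute to the sum in (9). Each contributes $\langle P_1,y(F_z)\rangle$. These are independent fair bits, because $y$ ramifies on $\mathcal P$. $\square$

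**Proof of Theorem 1.0.1.** Part (a) is Theorem 3.2.1.

By Lemma 3.1.2 and Proposition 3.3.4, for a set of $n$ of density one the groups $J_n(\mathbb Q)$ and $\text{Ш}(J_n)[2^\infty]$ are finite. For these $n$ we have $\text{Ш}(J_n)[\pi]=\operatorname{Sel}(n)/U_0$. As $c\notin U_0$, this proves (c).

For the same $n$, the Cassels–Tate pairing on $\text{Ш}(J_n)[2^\infty]$ is perfect. The radical of $\mathrm{CT}$ is therefore $\pi\cdot\text{Ш}(J_n)[2]$. So $r$ and $r'$ in (b) are the dimension of $\operatorname{Sel}(n)/U_0$ and the corank of $\mathrm{CT}$. The distribution of $r$ on every good cell is given by Proposition 3.3.3. To find that of $r'$, put $\varphi=\mathrm{CT}(\cdot,c)$ and apply Lemma 3.4.2.

If $\varphi(c)=1$, then the line through $c$ splits off orthogonally. On its complement, $\mathrm{CT}$ is a uniformly random alternating form in $r-1$ variables.

If $\varphi(c)=0$, then $\mathrm{CT}\mapsto\mathrm{CT}+\varphi\otimes\varphi$ is a bijection onto the alternating forms in $r$ variables. It preserves ranks, since the new form is $\mathrm{CT}(y,y'+\varphi(y')c)$.

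By Lemma 3.4.1 each case has density $\frac12$. This proves (b). $\square$

### 3.5 An explicit example

Let $f=(x^2+1)(x^2-2x-1)(x^2+x-1)$. The classes of $-1,8,5$ are independent, so the main theorem applies. Sending $n$ to the squarefree part of $-6n$ permutes the squarefree integers and changes sizes by a factor of at most $6$. Hence the conclusion of the theorem of Logan and van Luijk holds for all but $O(H/\sqrt{\log\log H})$ squarefree $|n|\le H$, with no condition on the prime factors. It does not hold for every twist.

**Proposition 3.5.1.** *For this $f$ we have $\text{Ш}(J_1)[2]=0$.*

**Proof.** The curve has good reduction outside $2,3,5$. An element of $\operatorname{Sel}(1)$ is therefore $\chi_dP_1+\chi_{d'}P_2$ with $d,d'\in\langle-1,2,3,5\rangle$. The group $U_0$ is generated by $(d,d')=(-2,-1)$ and $(-1,-5)$. These two pairs remain independent over $\mathbb Q_3$ and over $\mathbb Q_5$, so they span $\mathcal L_3(1)$ and $\mathcal L_5(1)$.

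The conditions at $3$ and $5$ force $d\in\langle-1,2\rangle$ and $d'\in\langle-1,5\rangle$. The space $\mathcal L_\infty(1)$ is spanned by $c$, so $dd'>0$. At most eight pairs remain, and thus $\operatorname{Sel}(1)=U$.

The point $(0,1)\in C_1(\mathbb Q)$ trivializes $\operatorname{Pic}^1$. By Lemma 2.1.3 we get $\text{Ш}(J_1)[\pi]=0$, and hence $\text{Ш}(J_1)[2]=0$. $\square$

**Remark 3.5.2.** We do not know whether there are infinitely many exceptional twists, and we do not expect the bound in Theorem 3.2.1 to be sharp. Nor have we determined the distribution of the whole $2$-primary part of $\text{Ш}(J_n)$.

## References

- [BKLS] M. Bhargava, Z. Klagsbrun, R. Lemke Oliver, A. Shnidman, *Elements of given order in Tate–Shafarevich groups of abelian varieties in quadratic twist families*, arXiv:1904.00116.
- [BFS] N. Bruin, E. V. Flynn, A. Shnidman, *Genus two curves with full $\sqrt3$-level structure and Tate–Shafarevich groups*, arXiv:2102.04319.
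- [BM] A. Bartel, A. Morgan, *On 2-Selmer distributions for abelian varieties with extra endomorphisms*, with an appendix by S. Frengley, arXiv:2612.02246.
- [Co] P. Corn, *Tate–Shafarevich groups and K3 surfaces*, arXiv:0711.4436.
- [CV] B. Creutz, B. Viray, *Two torsion in the Brauer group of a hyperelliptic curve*, arXiv:1403.2924.
- [FK] É. Fouvry, J. Klüners, *On the 4-rank of class groups of quadratic number fields*, Invent. Math. 167 (2007).
- [Fl] E. V. Flynn, *Arbitrarily large 2-torsion in Tate–Shafarevich groups of abelian varieties*, Acta Arith. 191 (2019).
- [HB] D. R. Heath-Brown, *The size of Selmer groups for the congruent number problem, II*, Invent. Math. 118 (1994).
- [KMR] Z. Klagsbrun, B. Mazur, K. Rubin, *A Markov model for Selmer ranks in families of twists*, Compos. Math. 150 (2014).
- [KY] M. Kim, M. Yu, *Growth of Tate–Shafarevich groups under quadratic twists*, arXiv:2612.30264.
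- [Li] S. Lichtenbaum, *Duality theorems for curves over $p$-adic fields*, Invent. Math. 7 (1969).
- [LvL] A. Logan, R. van Luijk, *Nontrivial elements of Sha explained through K3 surfaces*, Math. Comp. 78 (2009).
- [Ma] J. MacWilliams, *Orthogonal matrices over finite fields*, Amer. Math. Monthly 76 (1969).
- [Mo] A. Morgan, *Quadratic twists of abelian varieties and disparity in Selmer ranks*, arXiv:1706.06063.
- [MS] A. Morgan, A. Smith, *The Cassels–Tate pairing for finite Galois modules*, arXiv:2103.08530.
- [NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.
- [PS] B. Poonen, M. Stoll, *The Cassels–Tate pairing on polarized abelian varieties*, Ann. of Math. 150 (1999).
- [Sm] A. Smith, *The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II*, arXiv:2207.05674 and arXiv:2207.05143.
- [Ta] T. Tanisaki, *Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups*, Tôhoku Math. J. 34 (1982).
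- [Wi] E. Wirsing, *Das asymptotische Verhalten von Summen über multiplikative Funktionen II*, Acta Math. Acad. Sci. Hungar. 18 (1967).
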